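\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\ve{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SP}{\mathrm{SP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp prophet inequalities for random variables with log-concave tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For independent nonnegative random variables with log-concave tails, that is, with monotone hazard rate, we prove that the expected maximum is at most $1+1/e$ times the value of the optimal stopping problem. This constant is sharp and replaces the constant $2$ of the classical prophet inequality. The same method gives the sharp factor $1+e^{-1/e}$ between the revenue of the optimal auction and that of prices posted in an arbitrary order. For $n$ identically distributed variables we show that the exponential law is extremal for every $n$. The best constant independent of $n$ is then $1.1584\ldots$, attained at $n=9$. Finally, under an arbitrary matroid constraint we lower the constant $2$ to $1.783$.
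\end{abstract}

\section{Introduction}

Prophet inequalities measure how much is lost when decisions have to be made online. They come from the theory of optimal stopping and have become a basic tool in the analysis of posted prices, see \cite{HKS,CHMS,KW}. Let $X_1,\ldots,X_n$ be independent, nonnegative and integrable random variables, and put
\[
M=\max_{i\le n}X_i,\qquad V=\sup_\tau \Ex X_\tau ,
\]
where $\tau$ runs over stopping times with values in $\{1,\ldots,n\}$. A prophet who sees all the variables earns $\Ex M$, while a gambler who sees them one at a time earns $V$. The following theorem is due to Krengel, Sucheston and Garling, see \cite{KS}.

\begin{theorem}\label{thm:KS}
We have $\Ex M\le 2V$, and the constant $2$ is the best possible.
\end{theorem}

The examples which force the constant $2$ contain a variable that takes a huge value with tiny probability. Such variables are excluded by a standard assumption of reliability theory and mechanism design. We say that $X$ has \emph{log-concave tails}, or \emph{monotone hazard rate} (MHR), if $t\mapsto\Pr(X>t)$ is log-concave on $\mathbb R$, see \cite{BMP}. This class contains the constants and all variables with log-concave densities.

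For identically distributed MHR variables, improved guarantees are known for welfare \cite{BBK}, for the revenue of a single price \cite{GZ,JLQ} and for cost minimization \cite{LM}. In the original setting of Theorem \ref{thm:KS}, where the laws may differ, we are not aware of any constant smaller than $2$ in the literature on MHR variables. Our main result determines the best one.

\begin{theorem}\label{thm:main}
If $X_1,\ldots,X_n$ are independent, nonnegative and have log-concave tails, then
\[
\Ex M\le\Big(1+\frac1e\Big)V .
\]
Equality holds if $n=2$, $X_1=1$ and $X_2$ is exponential with mean $1$.
\end{theorem}

Thus the gambler can always secure a fraction $e/(e+1)\approx0.731$ of the prophet's reward. We deduce this from a more general statement. Let $\pi_X(t)=\Ex(X-t)^+$. For $0<p\le1$, let $\D_p$ consist of the zero variable and of all nonnegative integrable $X$ such that $\Pr(X>0)\ge p$ and $\pi_X$ is log-concave on $[0,\infty)$. Let $Z_p$ be the nonnegative variable with $\Pr(Z_p>t)=pe^{-pt}$ for $t\ge0$. It belongs to $\D_p$ and has mean $1$.

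\begin{theorem}\label{thm:general}
If $X_1,\ldots,X_n\in\D_p$ are independent, then for every nondecreasing convex $\Phi:\mathbb R\to\mathbb R$,
\[
\Ex\,\Phi(M)\le\Ex\,\Phi\big(V\max\{1,Z_p\}\big).
\]
In particular, $\Ex M\le(1+e^{-p})V$. Equality holds if $n=2$, $X_1=1$ and $X_2=Z_p$.
\end{theorem}

The case $p=1$ contains Theorem \ref{thm:main}. It also gives sharp bounds for all higher moments of the maximum, such as $\Ex M^2\le(1+4/e)V^2$. The case $p=1/e$ covers positive parts of real log-concave variables with nonnegative means (Lemma \ref{lem:classes}). As $p\to0$, the constant tends to $2$. The gambler does not need to know the order of arrival, see the last remark in Section \ref{sec:indep}.

The proof compares each variable with an exponential one by a crossing argument of the kind introduced by Barlow, Marshall and Proschan \cite{BMP}, and then merges two exponential variables into one. Passing to extremal laws and then reducing the number of variables is the plan of Hill and Kertz's proof of Theorem \ref{thm:KS} in \cite{HK81}. The new ingredient is the merging inequality, Lemma \ref{lem:merge}.

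We next consider the sale of one item to $n$ buyers with independent values. By an \emph{MHR buyer} we mean one whose value $B$ has a density $f$ which is positive on an interval $J\subset[0,\infty)$ and zero outside it, and whose hazard rate $h(y)=f(y)/\Pr(B>y)$ is nondecreasing on $J$. The \emph{virtual value} is $\varphi(y)=y-1/h(y)$. By Myerson's theorem \cite{My}, the largest expected revenue of an incentive compatible and individually rational auction is
\[
\OPT=\Ex\max_i\varphi_i(B_i)^+ .
\]
Let $\SP$ be the largest expected revenue from take-it-or-leave-it offers made to the buyers in a given order. Chawla, Hartline, Malec and Sivan \cite{CHMS} derived the bound $\OPT\le2\,\SP$ from the prophet inequality.

\begin{theorem}\label{thm:revenue}
For independent MHR buyers arriving in any given order,
\[
\OPT\le\big(1+e^{-1/e}\big)\,\SP ,
\]
and $1+e^{-1/e}\approx1.6922$ is the least constant with this property.
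\end{theorem}

For arbitrary identically distributed variables, the infimum of $V/\Ex M$ is approximately $0.745$, see \cite{HK82,Ke,CFHOV}. Braun, Buttkus and Kesselheim \cite{BBK} proved that for $n$ identically distributed MHR variables the worst ratio is $1-\Theta(1/\log n)$, using the exponential law for the negative result. We find the exact value. Let $H_n=\sum_{k\le n}1/k$, and define
\[
v_0=0,\qquad v_{n+1}=v_n+e^{-v_n},\qquad \rho_n=v_n/H_n .
\]

\begin{theorem}\label{thm:iid}
If $X_1,\ldots,X_n$ are independent copies of a nonnegative variable with log-concave tails, then $V\ge\rho_n\,\Ex M$, with equality for exponential variables. Moreover, $\min_n\rho_n=\rho_9=0.86322\ldots$
\end{theorem}

Finally, suppose that the gambler may irrevocably accept several variables, as long as their indices form an independent set of a given matroid. The prophet takes an independent set of maximal total weight. Kleinberg and Weinberg \cite{KW} extended Theorem \ref{thm:KS} to this setting. We show that their rule, with suitably raised thresholds, does better for MHR variables.

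\begin{theorem}\label{thm:matroid}
For every matroid and independent nonnegative weights with log-concave tails, the expected reward of the prophet is at most $1.783$ times that of the gambler. For independent MHR buyers under a matroid constraint, the optimal revenue is at most $1.891$ times the revenue of adaptive prices posted in any given order.
\end{theorem}

Unlike the previous results, Theorem \ref{thm:matroid} is not claimed to be sharp. We do not know whether $1+1/e$ suffices for every matroid. We also leave open the best MHR constant for a gambler who may choose the order. For arbitrary laws that problem was recently solved, see \cite{OS}.

Section \ref{sec:stoploss} collects the properties of the function $\pi_X$ that we need. Theorems \ref{thm:main}--\ref{thm:revenue} are proved in Section \ref{sec:indep}, Theorem \ref{thm:iid} in Section \ref{sec:iid} and Theorem \ref{thm:matroid} in Section \ref{sec:matroid}.

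\section{The stop-loss transform}\label{sec:stoploss}

The function $\pi_X(t)=\int_t^\infty\Pr(X>s)\,ds$ is called the stop-loss transform of $X$. Its right derivative is $-\Pr(X>t)$. For $m>0$ and $t\ge0$ we have
\[
\pi_{mZ_p}(t)=me^{-pt/m}.
\]
We use two classical results. Marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Pre}), and $\Pr(X>\Ex X)\ge1/e$ whenever $X$ has a log-concave density (Gr\"unbaum \cite{Gr}).

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item[(i)] If $X\ge0$ has log-concave tails, then $X\in\D_1$.
\item[(ii)] If $X$ has a log-concave density and $\Ex X\ge0$, then $X^+\in\D_{1/e}$.
\item[(iii)] If $B$ is the value of an MHR buyer, then $X=\varphi(B)^+$ belongs to $\D_{1/e}$, and
\begin{equation}\label{eq:monopoly}
\pi_X(t)=\sup_y\,(y-t)^+\,\Pr(B\ge y),\qquad t\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Log-concave tails decay at least exponentially, so all the variables are integrable. In (i) and (ii), the log-concavity of $\pi_X$ follows from Pr\'ekopa's theorem. In (i), unless $X=0$, the tail function is positive near $0$, hence continuous there, and so $\Pr(X>0)=1$. In (ii) we have $\Pr(X>0)\ge1/e$ by Gr\"unbaum's inequality.

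In (iii), the derivative of $-y\Pr(B>y)$ is $\varphi(y)f(y)$. Hence, for $y$ in the closure of $J$,
\begin{equation}\label{eq:virtual}
\Ex\,\varphi(B)\1_{\{B\ge y\}}=y\,\Pr(B\ge y).
\end{equation}
Since $\varphi$ is increasing, this gives \eqref{eq:monopoly}. The function under the supremum is jointly log-concave in $(y,t)$, so $\pi_X$ is log-concave. It remains to recall the well-known bound $\Pr(\varphi(B)>0)\ge1/e$, see \cite{HMS}. If $\varphi(y)\le0$, then $-\ln\Pr(B>y)\le yh(y)\le1$. Letting $y$ increase to the supremum of such points, if there are any, gives the bound.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $X\in\D_p$, $v\ge0$ and $\pi_X(v)>0$. There is a unique $m>0$ with $me^{-pv/m}=\pi_X(v)$, and for this $m$ we have $\pi_X(t)\le me^{-pt/m}$ for all $t\ge v$.
\end{lemma}

\begin{proof}
The function $m\mapsto me^{-pv/m}$ increases from $0$ to $\infty$, which gives the first claim. The function $\psi(t)=\ln\pi_X(t)-\ln m+pt/m$ is concave on $[0,\infty)$ and vanishes at $v$. If $\Ex X>m$, then $\psi(0)>0$, so $v>0$ and $\psi\le0$ on $[v,\infty)$ by concavity. If $\Ex X\le m$, then
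\[
\psi'(0+)=-\frac{\Pr(X>0)}{\Ex X}+\frac pm\le0 ,
\]
so $\psi$ is nonincreasing and the same conclusion holds.
\end{proof}

The last lemma of this section is needed only for matroids.

\begin{lemma}\label{lem:dilate}
Let $X\in\D_p$, $\kappa>1$ and $\beta=p^{1-\kappa}(\kappa-1)^{\kappa-1}\kappa^{-\kappa}$. Then
\[
\Pr(X\le t)\,\pi_X(\kappa t)\le\beta\,\pi_X(t),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\pi_X(t)>0$. The function $\lambda(s)=\Pr(X>s)/\pi_X(s)$ is the right derivative of $-\ln\pi_X$, so it is nondecreasing. With $y=e^{-t\lambda(t)}$, log-concavity gives
\[
\pi_X(\kappa t)\le y^{\kappa-1}\pi_X(t),\qquad \pi_X(t)\ge y\,\pi_X(0).
\]
Therefore $\Pr(X>t)=\lambda(t)\pi_X(t)\ge y\lambda(0)\pi_X(0)\ge py$. The maximum of $(1-py)y^{\kappa-1}$ over $y\ge0$ equals $\beta$, and the claim follows.
\end{proof}

\section{Independent random variables}\label{sec:indep}

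\noindent\textbf{Notation.} Throughout this section $p\in(0,1]$ is fixed. A number $w\ge0$ is called \emph{admissible} for a nonnegative variable $Y$ if
\[
\pi_Y(x)\le\pi_{wZ_p}(x)\qquad\text{for all }x\ge w .
\]
Our aim is to show that $V$ is admissible for $M$.

\subsection{Merging two exponential variables}

The merging inequality reduces to the following estimate in one variable.

\begin{fact}\label{fact}
Let $t>0$, $u=e^{-t}$ and $r=u/t$. Then
\[
\frac{1-e^{-r}}r+\frac t{1+t}\,e^{-u-r}\ge e^{1-u}-1 .
\]
\end{fact}

\begin{proof}
\textbf{Case 1. $t\le1$.} Integrating $e^{-s}\le1/(1+s)$ over $[0,t]$ gives $1-u\le\ln(1+t)$, so the right-hand side is at most $t$. Since $1/r=te^t$, it is enough to prove that $e^t(1-e^{-r})+e^{-r}e^{-u}/(1+t)\ge1$, or equivalently
\[
(e^t-1)(e^r-1)\ge1-\frac{e^{-u}}{1+t}.
\]
The left-hand side is at least
\[
(e^t-1)\,r\Big(1+\frac r2\Big)=\frac{1-e^{-t}}t\Big(1+\frac r2\Big)\ge\Big(1-\frac1e\Big)\Big(1+\frac1{2e}\Big)>0.74 .
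\]
The logarithmic derivative of $(1+t)e^u$ is $1/(1+t)-e^{-t}\ge0$. Hence $(1+t)e^u\le2e^{1/e}<3$, and the right-hand side is less than $2/3$.

\medskip\noindent
\textbf{Case 2. $t\ge1$.} Put $\omega=(1-e^{-r})/r$. After multiplication by $e^u$, the claim becomes
\[
L:=e^u(1+\omega)+\frac t{1+t}\,e^{-r}\ge e .
\]
We have $u\omega=t(1-e^{-r})\ge\frac t{1+t}(1-e^{-r})$ and $\omega\ge1-r/2\ge1-u/2$. Thus
\[
L\ge1+u+\frac{u^2}2+\omega+u\omega+\frac t{1+t}\,e^{-r}\ge2+\frac u2+\frac{u^2}2+\frac t{1+t}.
\]
The inequality $e^{-s}\ge(2-s)/(2+s)$, valid for $s\ge0$, gives $\frac t{1+t}\ge\frac34-\frac e4u$ when applied with $s=t-1$. Consequently,
\[
L\ge\frac{11}4-\frac{e-2}4\,u+\frac{u^2}2\ge\frac{11}4-\frac{(e-2)^2}{32}>2.73>e. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:merge}
Let $Z,Z'$ be independent copies of $Z_p$ and let $a,b>0$. Then $c=a+be^{-pa/b}$ is admissible for $Y=\max\{aZ,bZ'\}$.
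\end{lemma}

\begin{proof}
By homogeneity we may assume that $c=1$. Put $t=pa/b$ and $u=e^{-t}$. Then
\[
1=a+bu=b(t/p+u)\ge b(t+u)\ge b .
\]
Thus $a,b\le1$. Since $t+3e^{-t}\ge1+\ln3>2$, we also have
\begin{equation}\label{eq:ab}
a+b-1=b(1-u)\le\frac{1-u}{t+u}\le\frac12 .
\end{equation}
Integrating the tail of $Y$, we get
\[
\pi_Y(x)=ae^{-px/a}+be^{-px/b}-p\,\frac{ab}{a+b}\,e^{-px/a-px/b}.
\]
Hence $e^{px}\pi_Y(x)=F(px)$, where
\[
F(y)=aA+bB-p\,\frac{ab}{a+b}\,ABe^{-y},\qquad A=e^{-y(1-a)/a},\quad B=e^{-y(1-b)/b}.
\]
We must show that $F(y)\le1$ for $y\ge p$. For such $y$ we have $A,B\le1$ and $pe^{-y}\le1/e$. By \eqref{eq:ab},
\[
F'(y)=-(1-a)A-(1-b)B+p\Big(1-\frac{ab}{a+b}\Big)ABe^{-y}\le AB\Big(a+b-2+\frac1e\Big)<0 .
\]
It is therefore enough to prove that $F(p)\le1$.

Put $r=(1-a)/a=bu/a=pu/t$. We have $1/a=1+r$, $p/b=t+pu$ and $a/(a+b)=u/(u+r)$. At $y=p$ this gives $A=e^{-pr}$ and $bB=ar\,e^{p(1-u)}$, so
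\[
\frac{F(p)}a=e^{-pr}+re^{p(1-u)}-pr\,\frac u{u+r}\,e^{-p(u+r)} .
\]
The inequality $F(p)\le1$ is thus equivalent to
\[
\frac{1-e^{-pr}}{pr}+\frac u{u+r}\,e^{-p(u+r)}\ge\frac{e^{p(1-u)}-1}p .
\]
Fix $u$ and regard $p$ and $r$ as independent variables. The left-hand side decreases in both of them, and the right-hand side increases in $p$. Since $p\le1$ and $r\le u/t$, it suffices to treat $p=1$ and $r=u/t$. This is Fact \ref{fact}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}--\ref{thm:revenue}}

\begin{lemma}\label{lem:step}
Let $X\in\D_p$ be independent of $Y\ge0$. If $a$ is admissible for $Y$, then $c=\Ex\max\{X,a\}=a+\pi_X(a)$ is admissible for $\max\{X,Y\}$.
\end{lemma}

\begin{proof}
If $\pi_X(a)=0$, then $X\le a=c$ almost surely and the claim is clear. Suppose that $\pi_X(a)>0$. By Lemma \ref{lem:cross} there is $b>0$ such that
\[
c=a+be^{-pa/b},\qquad \pi_X\le\pi_{bZ_p}\ \text{ on }[a,\infty).
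\]
If $a=0$, then $Y=0$ and $b=c$, and we are done. Let $a>0$. For independent nonnegative $U$ and $W$,
\[
\pi_{\max\{U,W\}}(x)=\pi_U(x)+\Ex\,\pi_W(\max\{x,U\}).
\]
So the left-hand side does not decrease if $W$ is replaced by an independent variable whose transform is at least $\pi_W$ on $[x,\infty)$. For $x\ge c\ge a$ we use this twice, replacing first $Y$ by $aZ$ and then $X$ by $bZ'$. Together with Lemma \ref{lem:merge} this gives
\[
\pi_{\max\{X,Y\}}(x)\le\pi_{\max\{aZ,bZ'\}}(x)\le\pi_{cZ_p}(x). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
By backward induction, $V=w_1$, where
\begin{equation}\label{eq:bellman}
w_{n+1}=0,\qquad w_k=\Ex\max\{X_k,w_{k+1}\}=w_{k+1}+\pi_{X_k}(w_{k+1}).
\end{equation}
Lemma \ref{lem:step} shows inductively that $w_k$ is admissible for $\max_{i\ge k}X_i$. Hence $V$ is admissible for $M$. There is a nonnegative measure $\nu$ on $[V,\infty)$ such that $\Phi(\max\{x,V\})=\Phi(V)+\int(x-t)^+\,d\nu(t)$. Therefore
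\[
\Ex\,\Phi(M)\le\Phi(V)+\int\pi_M\,d\nu\le\Phi(V)+\int\pi_{VZ_p}\,d\nu=\Ex\,\Phi\big(V\max\{1,Z_p\}\big).
\]
For $\Phi(x)=x$ the right-hand side is $(1+e^{-p})V$. If $X_1=1$ and $X_2=Z_p$, then $V=1$ and equality holds. Theorem \ref{thm:main} now follows from Lemma \ref{lem:classes}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:revenue}]
We pass to virtual values as in \cite{HKS,CHMS}. Let $X_i=\varphi_i(B_i)^+$, so that $\OPT=\Ex M$. Let $s_k$ be the best revenue from offers to the buyers $k,\ldots,n$. Then $s_{n+1}=0$ and, by \eqref{eq:monopoly},
\[
s_k=s_{k+1}+\sup_y\,(y-s_{k+1})\Pr(B_k\ge y)=s_{k+1}+\pi_{X_k}(s_{k+1}).
\]
This is the recursion \eqref{eq:bellman}, so $\SP=V$. The inequality follows from Lemma \ref{lem:classes}(iii) and Theorem \ref{thm:general} with $p=1/e$.

For sharpness, let $B_1$ be uniform on $[1,1+\ve]$, where $0<\ve<1$, and let $B_2$ be exponential with mean $e$. Then $X_1=2B_1-1-\ve\in[1-\ve,1+\ve]$, and $X_2=(B_2-e)^+$ has the law of $Z_{1/e}$. As $\ve\to0$, we get $\SP\to1$ and $\OPT\to1+e^{-1/e}$.
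\end{proof}

\begin{remark}
Theorem \ref{thm:main} remains true if we assume only that $-t^{-1}\ln\Pr(X_i>t)$ is nondecreasing for $t>0$. Such laws are called quasi-MHR in \cite{FJ}. Indeed, the class $\D_1$ was used only through Lemma \ref{lem:cross}. For a quasi-MHR variable, $\Pr(X>t)-e^{-t/m}$ changes sign at most once, from plus to minus. So $\pi_X(t)-me^{-t/m}$ first decreases and then increases, with limit $0$. If it vanishes at $v$, it is nonpositive on $[v,\infty)$.
\end{remark}

\begin{remark}
The bounds do not require knowledge of the order. For $S\subset\{1,\ldots,n\}$, let $W(S)$ be the least admissible number for $\max_{i\in S}X_i$, with $W(\emptyset)=0$. By Lemma \ref{lem:step},
\[
W(S)\le\Ex\max\{X_i,W(S\setminus\{i\})\}\qquad\text{for every }i\in S .
\]
Let the gambler accept $X_i$ when it is at least $W$ of the set of indices still to come. By induction on $|S|$, this rule earns at least $W(\{1,\ldots,n\})\ge\Ex M/(1+e^{-p})$. This is so even if an adversary chooses each next index after seeing the previous values.
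\end{remark}

\section{Identically distributed random variables}\label{sec:iid}

In this section $V_n$ and $M_n$ denote $V$ and $M$ for $n$ independent copies of $X$, so that $V_{n+1}=\Ex\max\{X,V_n\}$. If $X$ is exponential with mean $1$, then $V_n=v_n$ and $\Ex M_n=H_n$. This gives the equality in Theorem \ref{thm:iid} and shows that $\rho_n\le1$.

\bigskip\noindent
\textbf{Notation.} For a fixed $n\ge1$ put
\[
N=n+1,\qquad q=e^{-v_n},\qquad a=(1-q)\rho_n,\qquad b=\rho_{n+1},\qquad d=q+a-b .
\]
For $s\ge0$ write $z=1-e^{-s}$, and define
\[
D(s)=\min\{q,e^{-s}\}+a(1-z^n)-b(1-z^N),\qquad I(s)=\int_0^sD(\sigma)\,d\sigma .
\]
The recursion for $v_n$ gives
\begin{equation}\label{eq:total}
I(\infty)=q(1+v_n)+aH_n-bH_N=q+v_n-v_{n+1}=0 .
\end{equation}

\begin{lemma}\label{lem:I}
We have $d\ge0$ and $I(s)\ge0$ for all $s\ge0$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:iid}}

We assume Lemma \ref{lem:I} for now and argue by induction on $n$. The case $n=1$ is trivial. Let $\xi,\xi_1,\xi_2,\ldots$ be independent exponential variables with mean $1$. The function
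\[
g(s)=\sup\{x:\Pr(X>x)\ge e^{-s}\},\qquad s>0,
\]
is nonnegative, nondecreasing and concave, and $g(\xi)$ has the law of $X$. By the induction hypothesis,
\[
V_{n+1}\ge\Ex\,g(\xi)\1_{\{\xi>v_n\}}+(1-q)V_n\ge\Ex\,g(\xi)\1_{\{\xi>v_n\}}+a\,\Ex M_n .
\]
Since $M_k$ has the law of $g(\max_{i\le k}\xi_i)$, integration by parts gives
\[
V_{n+1}-b\,\Ex M_{n+1}\ge d\,g(0+)+\int_0^\infty g'(s)D(s)\,ds .
\]
The function $g'$ is nonnegative and nonincreasing, so it is a mixture of indicators of intervals $(0,s)$ with $s\le\infty$. By Lemma \ref{lem:I} and \eqref{eq:total}, the right-hand side is nonnegative. This completes the induction.

The equality $\min_n\rho_n=\rho_9$ follows from Table \ref{tab} and Lemma \ref{lem:seq} below. \qed

\subsection{Analysis of the exponential recursion}

Table \ref{tab} lists the first terms of the sequences. The quantities $\mu$ and $\ell(v_n)$ are defined in Case 2 below.

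\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$n$ & $v_n$ & $\rho_n$ & $d$ & $\mu$ & $\ell(v_n)$\\ \hline
1 & 1 & 1 & 0.08808 & & \\
2 & 1.367879 & 0.911920 & 0.04933 & 0.05940 & 0.0019\\
3 & 1.622526 & 0.885014 & 0.03415 & 0.04028 & 0.0042\\
4 & 1.819925 & 0.873564 & 0.02604 & 0.03033 & 0.0039\\
5 & 1.981963 & 0.868013 & 0.02099 & 0.02427 & 0.0032\\
6 & 2.119762 & 0.865209 & 0.01755 & 0.02021 & 0.0025\\
7 & 2.239822 & 0.863843 & 0.01505 & 0.01731 & 0.0020\\
8 & 2.346299 & 0.863290 & 0.01316 & 0.01512 & 0.0015\\
9 & 2.442022 & 0.863220 & & &
\end{tabular}
\caption{Values rounded to the last digit shown.}\label{tab}
\end{table}

\begin{lemma}\label{lem:seq}
For all $n\ge1$ we have $v_n\ge\ln N$, $d\ge0$ and $b\ge a$. For $n\ge9$ we also have $\rho_n\ge\rho_9$ and $Nb-na>1.53$.
\end{lemma}

\begin{proof}
The numbers $x_n=e^{v_n}$ satisfy $x_0=1$ and $x_{n+1}=x_ne^{1/x_n}\ge x_n+1$. Hence $v_n\ge\ln N$, that is, $q\le1/N$. From
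\begin{equation}\label{eq:rho}
H_Nb=H_n\rho_n+q
\end{equation}
we get
\[
H_Nd=q(1-\rho_n)H_N+\frac{\rho_n}N-q\ge q(1-\rho_n)(H_N-1)\ge0 .
\]

Let $n\ge9$. Since $11<x_9<11.5$, we have $x_{n+1}\le x_n+1.05$, and so $x_n\le1.15N$. Thus $Nq>0.869>\rho_9$ and $nq>0.78$. By \eqref{eq:rho}, the inequality $\rho_n\ge\rho_9$ implies $\rho_{n+1}\ge\rho_9$, so it holds for all $n\ge9$. Again by \eqref{eq:rho},
\[
Nb-na=\rho_n(1+nq)+\frac{Nq-\rho_n}{H_N}.
\]
The right-hand side increases with $\rho_n$, so it is at least $\rho_9(1+nq)>0.863\cdot1.78>1.53$. As $b\le1$, this also gives $b>a$. For $n\le8$, Table \ref{tab} shows that $b-a=q-d>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:I}]
We already know that $d\ge0$. For $s\ge v_n$,
\[
e^sD(s)=1-(b-a)\sum_{k=0}^{n-1}z^k-bz^n ,
\]
which decreases in $s$. So on $[v_n,\infty)$ the function $D$ changes sign at most once, from plus to minus. By \eqref{eq:total}, $I\ge\min\{I(v_n),0\}$ on this half-line. It is therefore enough to consider $s\le v_n$.

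For such $s$ we have $D(s)=d-z^n(a-bz)$. Since $ds=dz/(1-z)$,
\begin{equation}\label{eq:series}
I(s)=ds-\int_0^z\frac{y^n(a-by)}{1-y}\,dy
=d\sum_{k=1}^n\frac{z^k}k+q\sum_{k=N}^\infty\frac{z^k}k-\frac bNz^N ,
\end{equation}
where $ds$ in \eqref{eq:series} is the product of $d$ and $s$.

\medskip\noindent
\textbf{Case 1. $n=1$.} Here $q=1/e$, $a=1-q$, $b=\frac23(1+q)$ and $d=1-b$. The quadratic $d-az+bz^2$ has roots $2d/b<1/2$ and $1/2$. Hence the minimum of $I$ on $[0,v_1]$ is attained at $z=0$ or at $z=1/2$. At the latter point,
\[
I=\frac d2+q\Big(\ln2-\frac12\Big)-\frac b8=0.0011\ldots>0 .
\]

\medskip\noindent
\textbf{Case 2. $2\le n\le8$.} Let $s_0=\ln\frac32$, which corresponds to $z=1/3$. Since $b\ge a$, the integrand in \eqref{eq:series} is at most $ay^n$. By Table \ref{tab}, $d\ge1/(3^nN)$. Since $s\ge z$ and $a\le1$, for $s\le s_0$ we get
\[
I(s)\ge d\cdot s-\frac{az^N}N\ge z\Big(d-\frac1{3^nN}\Big)\ge0 .
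\]
Put
\[
\mu=\max_{y\ge0}y^n(a-by)=\frac aN\Big(\frac{na}{Nb}\Big)^n .
\]
For $s_0\le s\le v_n$ we have $D(s)\ge d-\mu$, and so
\[
I(s)\ge\ell(s):=d\cdot s-\frac a{3^NN}-\mu(s-s_0).
\]
The function $\ell$ is affine. It is nonnegative at $s_0$ by the previous estimate, and at $v_n$ by Table \ref{tab}. Hence it is nonnegative in between.

\medskip\noindent
\textbf{Case 3. $n\ge9$.} Since $H_n\le1+\ln n<1+v_n$, there are an integer $K\ge N$ and $\theta\in(0,1]$ such that $H_{K-1}+\theta/K=1+v_n$. Define nonnegative weights
\[
c_k=\frac dk\quad(1\le k\le n),\qquad c_k=\frac qk\quad(N\le k<K),\qquad c_K=\frac{\theta q}K .
\]
By \eqref{eq:series}, it suffices to show that $\sum_kc_kz^k\ge\frac bNz^N$. By \eqref{eq:total},
\[
\sum_kc_k=dH_n+q(1+v_n-H_n)=\frac bN .
\]
Let $\gamma$ be Euler's constant. The sequence $H_k-\ln(k+\frac12)$ decreases to $\gamma$. Using this and the concavity of the logarithm, we obtain
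\[
\ln(K-1+\theta)\le\ln\Big(K-\frac12\Big)+\frac{\theta-\frac12}{K-\frac12}\le H_{K-1}-\gamma+\frac\theta K=1-\gamma+v_n .
\]
Thus $q(K-1+\theta)\le e^{1-\gamma}<1.53$, and Lemma \ref{lem:seq} gives
\[
\sum_kkc_k=q(K-1+\theta)-n(b-a)\le b .
\]
So the mean $\bar k$ of $k$ with respect to the weights $c_k$ is at most $N$. By Jensen's inequality,
\[
\sum_kc_kz^k\ge\frac bNz^{\bar k}\ge\frac bNz^N. \qedhere
\]
\end{proof}

\section{Matroid constraints}\label{sec:matroid}

Fix a matroid on $\{1,\ldots,n\}$ with rank function $\mathrm{rk}$ and closure operator $\mathrm{cl}$. For an independent set $S$ and nonnegative weights $w$, let $R_w(S)$ be the largest weight of a set $U$ disjoint from $S$ such that $S\cup U$ is independent. We use the following lemma of Kleinberg and Weinberg \cite{KW}, and include a short proof.

\begin{lemma}\label{lem:KW}
Let $A$ and $U$ be disjoint sets with $A\cup U$ independent, and let $S_i\subset A$ for $i\in U$. Then the numbers $R_w(S_i)-R_w(S_i\cup\{i\})$ are nonnegative, and their sum over $i\in U$ is at most $R_w(A)$.
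\end{lemma}

\begin{proof}
Let $L_t=\{j:w_j>t\}$. The greedy algorithm in the contraction by $S$ gives $R_w(S)=\int_0^\infty(\mathrm{rk}(S\cup L_t)-|S|)\,dt$. Hence
\[
R_w(S_i)-R_w(S_i\cup\{i\})=\int_0^\infty\1_{\{i\in\mathrm{cl}(S_i\cup L_t)\}}\,dt\le\int_0^\infty\1_{\{i\in\mathrm{cl}(A\cup L_t)\}}\,dt .
\]
Since $A\cup U$ is independent, at most $\mathrm{rk}(A\cup L_t)-|A|$ elements of $U$ lie in $\mathrm{cl}(A\cup L_t)$. Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
Let $X_1,\ldots,X_n\in\D_p$ be independent and let $X'$ be an independent copy of this vector. Put $R(S)=\Ex R_{X'}(S)$, so that the prophet earns $R(\emptyset)$. Take $\kappa$ and $\beta$ as in Lemma \ref{lem:dilate}, and let $\theta=1/(\kappa+\beta)$.

Let $A_{i-1}$ be the set accepted before step $i$, and let $A=A_n$. The gambler accepts $i$ if $X_i>T_i$, where
\[
T_i=\theta\big(R(A_{i-1})-R(A_{i-1}\cup\{i\})\big)
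\]
if $A_{i-1}\cup\{i\}$ is independent, and $T_i=\infty$ otherwise. For $\theta=1/2$ this is the rule of \cite{KW}. The thresholds of the accepted elements telescope, so
\begin{equation}\label{eq:telescope}
\Ex\sum_{i\in A}X_i=\theta\big(R(\emptyset)-\Ex R(A)\big)+\sum_i\Ex(X_i-T_i)^+ .
\end{equation}
The variables $X_i$, $X_i'$ and $T_i$ are independent. Applying Lemma \ref{lem:dilate} conditionally on $T_i$, we get
\[
\beta\,\Ex(X_i-T_i)^+\ge\Ex\,\1_{\{i\notin A\}}(X_i'-\kappa T_i)^+ .
\]
Let $U$ be a set attaining $R_{X'}(A)$. It is disjoint from $A$, and $T_i<\infty$ for $i\in U$. Lemma \ref{lem:KW}, averaged over the weights with the sets held fixed, gives $\sum_{i\in U}T_i\le\theta R(A)$. Therefore
\[
\sum_i\Ex(X_i-T_i)^+\ge\frac1\beta\,\Ex\sum_{i\in U}(X_i'-\kappa T_i)\ge\frac{1-\kappa\theta}\beta\,\Ex R(A)=\theta\,\Ex R(A).
\]
By \eqref{eq:telescope}, the gambler earns at least $\theta R(\emptyset)$.

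For weights with log-concave tails we take $p=1$ and $\kappa=6/5$. Then
\[
\kappa+\beta=\frac65+\frac5{6^{6/5}}<1.783 .
\]
For MHR buyers we take $X_i=\varphi_i(B_i)^+$. The optimal revenue is then $R(\emptyset)$, by Myerson's theorem \cite{My}. Accepting $i$ when $X_i>T_i$ amounts to posting the price $\inf\{y:\varphi_i(y)>T_i\}$. By \eqref{eq:virtual}, the expected revenue of these prices is $\Ex\sum_{i\in A}X_i$. With $p=1/e$ and $\kappa=11/10$ we obtain
\[
\kappa+\beta=\frac{11}{10}+\frac{10\,e^{1/10}}{11^{11/10}}<1.891 . \qedhere
\]
\end{proof}

\end{document}
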